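\documentclass{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Noncommutative Quantum Cosmology with Several Exponential Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The noncommutative Wheeler-DeWitt equation of the low-energy string theory is
solved by explicit, everywhere convergent series for every finite sum of real
exponentials and every value of the deformation parameter. Spatial curvature,
axion flux and dilaton potentials may thus be present together. For
non-parallel exponents the deformation is in general more than a displacement
of the commutative modes. For a class of separable potentials we prove that it
turns a continuous branch of wave functions into a discrete one, and we find
the asymptotic distribution of the levels.
\end{abstract}

\maketitle

\section{Introduction}

Noncommuting coordinates arise in several limits of string theory \cite{cds}.
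Garc\'{\i}a-Compe\'an, Obreg\'on and Ram\'{\i}rez \cite{gor} brought them into
quantum cosmology by deforming the Kantowski-Sachs minisuperspace. Pimentel and
Mora \cite{pm} applied this deformation to the string cosmology of \cite{gmv},
and obtained Bessel wave functions for a constant potential and for one
proportional to $e^{4\bar\phi}$. Mena, Obreg\'on and Sabido \cite{mos} treated
$e^{m\bar\phi}$, and related Liouville models were solved in \cite{gss,kan}.
Exact solutions are also known for linear and quadratic potentials
\cite{poly}, and noncommuting momenta have been studied numerically
\cite{bastos}.

In the exponential models just mentioned the potential depends on one linear
combination of the coordinates. A momentum is then conserved, and the
deformation only displaces each commutative mode. Spatial curvature is in
general enough to spoil this separation of variables, as noted in \cite{kan}.
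One is left with a partial differential equation containing imaginary shifts in
two independent directions, for which we know of no exact solutions in this
literature.

We solve that equation for an arbitrary finite sum of real exponentials, with
no smallness or genericity assumption (Case 1). When the exponents lie on one
side of a null line we also allow infinite sums, and for finite sums we show
that the displacement rule holds for all values of the deformation parameter
only if the exponents are parallel (Case 2). Finally we exhibit models in which
any nonzero deformation quantizes a separation constant (Case 3).

\section{The string effective quantum cosmology with exponential potentials}

The model of \cite{gmv,pm} is defined by the action
\begin{equation}
S=-\frac{1}{2\lambda_s^2}\int d^4x\sqrt{-g}\,e^{-\phi}
\left(R+\partial_\mu\phi\,\partial^\mu\phi+V\right),
\end{equation}
where $\lambda_s$ is the string length. Take a Robertson-Walker metric with
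scale factor $e^{\beta/\sqrt3}$, and let $\bar\phi=\phi-\sqrt3\beta$ up to a
constant. The Wheeler-DeWitt (WDW) equation is
$(\partial_{\bar\phi}^2-\partial_\beta^2+U)\psi=0$, with
$U=\lambda_s^2V(\bar\phi,\beta)e^{-2\bar\phi}$. Spatial curvature $\mathcal K$
adds $-6\mathcal K e^{-2\beta/\sqrt3}$ to $V$, and an axion flux adds
$V_He^{-2\sqrt3\beta}$ with $V_H>0$. These terms are exponentials of linear
forms, as are $e^{m\phi}$ and $e^{m\bar\phi}$. In the null coordinates
$u=(\bar\phi+\beta)/2$, $v=(\bar\phi-\beta)/2$ we therefore consider
\begin{equation}
(\partial_u\partial_v+U)\psi=0,\qquad U=\sum_j g_j\,e^{a_ju+b_jv},
\label{wdw}
\end{equation}
with nonzero real $g_j$ and distinct exponents $\xi_j=(a_j,b_j)\in\mathbb R^2$.

The solutions will be sums over words $\mathbf j=(j_1,\dots,j_n)$, $n\ge0$.
Given a word and a real $k\neq0$, put
\begin{equation}
\sigma_l=a_{j_1}+\dots+a_{j_l},\qquad \tau_l=b_{j_1}+\dots+b_{j_l},\qquad
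s_l=ik+\sigma_l,\qquad C_{\mathbf j}=\prod_{l=1}^n\frac{-g_{j_l}}{s_l},
\end{equation}
with $\sigma_0=\tau_0=0$. We write $\mathbf j'$ for $\mathbf j$ without its
last letter. We begin with the commutative solutions. Their convergence is
included in the estimates given later for the deformed ones.

\medskip\noindent
1) Case: $U$ is any finite sum.
\medskip

Iteration from $e^{iku}$ gives the Dyson series
\begin{equation}
\psi^0_k=\sum_{\mathbf j}C_{\mathbf j}\,e^{s_nu}I_{\mathbf j}(v),\qquad
I_\emptyset=1,\qquad
I_{\mathbf j}(z)=\int_0^z e^{b_{j_n}t}I_{\mathbf j'}(t)\,dt .
\label{psi0}
\end{equation}
Each $I_{\mathbf j}$ is an elementary function. Exchanging $u\leftrightarrow v$
and $a_j\leftrightarrow b_j$ gives a second family $\tilde\psi^0_k$.

Linear combinations of the two families approximate every smooth solution of
(\ref{wdw}) uniformly on compact sets. Indeed, on a square centred at the origin
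a solution depends continuously, in the supremum norm, on its values on the two
axes (the Goursat problem). So it suffices to show that a compactly supported
measure on the axes that annihilates both families is zero. Split it into $m_1$
on the $u$ axis, with no atom at the origin, and $m_2$ on the $v$ axis. Since
$\psi_k^0(u,0)=e^{iku}$,
\begin{equation}
\int e^{iku}\,dm_1(u)=-\int\psi_k^0(0,v)\,dm_2(v).
\end{equation}
For complex $k$ we have $|s_l|\ge|{\rm Re}\,k|$, and
$|I_{\mathbf j}(v)|\le{\rm const}^n/n!$ on the support of $m_2$. Hence the
identity extends to ${\rm Re}\,k\ne0$, and its right side is bounded for
$|{\rm Re}\,k|\ge1$. The left side is entire of exponential type, so it is
constant by the Phragm\'en-Lindel\"of and Liouville theorems. Thus $m_1$ is
concentrated at the origin and vanishes. Then $\tilde\psi_k^0(0,v)=e^{ikv}$
gives $m_2=0$.

\medskip\noindent
2) Case: all $b_j$ have the same sign, and $|b_j|\ge b_*>0$.
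\medskip

Here the sum may be infinite, provided $G(u,v)=\sum_j|g_j|e^{a_ju+b_jv}$ is
finite on $\mathbb R^2$. An example is any entire function
$V=\sum_{n\ge0}V_ne^{n\phi}$ of the string coupling, for which
$b_n=-2-n(\sqrt3-1)$, together with curvature. Starting the integrals in
(\ref{psi0}) at the end of the $v$ axis where $U$ vanishes, we get
\begin{equation}
F_k^0=e^{iku}\sum_{\mathbf j}\frac{C_{\mathbf j}}{\tau_1\cdots\tau_n}\,
e^{\sigma_nu+\tau_nv}.
\end{equation}
This is a series of the Harish-Chandra type used for Toda potentials
\cite{hashizume}.

\medskip\noindent
3) Case: $U=f(u)e^{bv}$, with $b\neq0$ and $f=\sum_jg_je^{a_ju}$ a finite sum.
\medskip

This form is familiar from two-dimensional dilaton gravity \cite{dilaton}. For
every real $\lambda\ne0$ there is the bounded solution
\begin{equation}
\psi=h_\lambda(v)\exp\Big(\frac i\lambda\int^u f\Big),\qquad
h_\lambda(v)=\exp\big(i\lambda e^{bv}/b\big).
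\label{comm3}
\end{equation}
The two signs of $\lambda$ correspond to the two directions of motion along $v$.

\medskip
We now impose $[\bar\phi,\beta]=i\theta$, with $\theta$ real, through the Moyal
product
\[
\star=\exp\Big[\frac{i\theta}{2}\big(\overleftarrow\partial_{\bar\phi}
\overrightarrow\partial_\beta-\overleftarrow\partial_\beta
\overrightarrow\partial_{\bar\phi}\big)\Big].
\]
With $\vartheta=\theta/4$, the noncommutative WDW equation of \cite{pm} becomes
\begin{equation}
\mathcal H\psi\equiv\partial_u\partial_v\psi+U\star\psi=0,\qquad
e^{au+bv}\star\psi=e^{au+bv}\,\psi(u+i\vartheta b,\,v-i\vartheta a).
\label{nc}
\end{equation}
For entire $\psi$ the second formula is the sum of the Moyal series. If $U$ is
an infinite sum, $U\star\psi$ is taken term by term. We return to the three
cases.

\medskip\noindent
1) $U$ is any finite sum.
\medskip

The useful ansatz ties the argument in $v$ to the exponent in $u$. For entire
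$h$ and complex $s$, (\ref{nc}) gives
\begin{equation}
e^{au+bv}\star\big[e^{su}h(v-i\vartheta s)\big]
=e^{i\vartheta b(2s+a)}\,e^{(s+a)u}\,e^{bz}h(z),\qquad z=v-i\vartheta(s+a).
\label{key}
\end{equation}
The form of the ansatz is preserved, and $h$ is only multiplied by an
exponential. This is an asymmetric Bopp shift, of the kind also used in
\cite{kan}, here aligned with a null direction. It leads to the wave function
\begin{equation}
\boxed{\;\psi_k^\theta=\sum_{\mathbf j}C_{\mathbf j}\,
\exp\Big[i\vartheta\sum_{l=1}^nb_{j_l}(s_{l-1}+s_l)\Big]\,
e^{s_nu}\,I_{\mathbf j}(v-i\vartheta s_n).\;}
\label{main}
\end{equation}
Call its terms $\psi_{\mathbf j}$. Then $\partial_u\partial_v\psi_\emptyset=0$,
and by (\ref{key})
\begin{equation}
\partial_u\partial_v\psi_{\mathbf j}
=-g_{j_n}e^{a_{j_n}u+b_{j_n}v}\star\psi_{\mathbf j'} .
\label{rec}
\end{equation}
So (\ref{main}) solves (\ref{nc}) if it converges absolutely and locally
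uniformly in $\mathbb C^2$.

The argument of $I_{\mathbf j}$ can be of order $n$, which cancels the usual
factor $1/n!$. The denominators $s_l$ make up for this. Choose $A,B>0$ with
$|a_j|\le A$ and $|b_j|\le B$, and let $m=\lfloor|\sigma_n|/A\rfloor\le n$. The
sequence $\sigma_l$ starts at $0$ and has steps of length at most $A$. Hence
$|\sigma_l|$ visits each of the disjoint intervals $[rA,(r+1)A)$,
$r=1,\dots,m$. At all other indices we use $|s_l|\ge|k|$, and obtain
\begin{equation}
|s_1\cdots s_n|\ge m!\,\min(A,|k|)^n .
\end{equation}
Let $u,v$ be complex with $|u|,|v|\le R$, and put $R'=R+|\vartheta k|$. The
point $z=v-i\vartheta s_n=v+\vartheta k-i\vartheta\sigma_n$ satisfies
$|{\rm Re}\,z|\le R'$ and $|z|\le R'+|\vartheta|A(m+1)$. Integration along the
segment $[0,z]$ gives $|I_{\mathbf j}(z)|\le(|z|e^{BR'})^n/n!$. Also
$|e^{s_nu}|\le e^{|k|R+nAR}$, and the first exponential in (\ref{main}) has
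modulus $e^{-2\vartheta k\tau_n}\le e^{2nBR'}$. With
$\Gamma=e^{AR+3BR'}\sum_j|g_j|/\min(A,|k|)$ we find
\begin{align}
\sum_{\mathbf j}\sup|\psi_{\mathbf j}|
&\le e^{|k|R}\sum_{m,n\ge0}
\frac{\Gamma^n\big[R'+|\vartheta|A(m+1)\big]^n}{m!\,n!}\nonumber\\
&=e^{|k|R+\Gamma(R'+|\vartheta|A)}\exp\big(e^{\Gamma|\vartheta|A}\big)<\infty .
\end{align}
These majorants can be taken uniform for bounded $\theta$ and for $k$ in compact
subsets of $\mathbb R\setminus\{0\}$. Thus $\psi_k^\theta$ is continuous in
$(k,\theta)$, and it can be integrated over such sets of $k$ to form wave
packets.

The solution is not zero. The function $y\mapsto e^{ky}\psi_k^\theta(iy,v)$ is an
absolutely convergent trigonometric series, whose mean value keeps only the words
with $\sigma_n=0$. At $v=-\vartheta k$ these words carry the factor
$I_{\mathbf j}(0)$, so the mean is $1$. In a finite linear relation among the
$\psi_k^\theta$, taking this mean over $y>0$ for the smallest $k$ shows that its
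coefficient vanishes. We have proved the following.

\medskip\noindent
{\it For every finite sum $U$ and every real $\theta$, the functions
(\ref{main}), $k\in\mathbb R\setminus\{0\}$, are linearly independent entire
solutions of (\ref{nc}). A second family follows from $u\leftrightarrow v$,
$a_j\leftrightarrow b_j$, $\vartheta\to-\vartheta$. As $\theta\to0$ the two
families tend locally uniformly to $\psi_k^0$ and $\tilde\psi_k^0$, whose span is
dense among all smooth commutative solutions.}

\medskip\noindent
2) All $b_j$ have the same sign.
\medskip

The wave function is now
\begin{equation}
F_k^\theta=e^{iku}\sum_{\mathbf j}
\frac{C_{\mathbf j}\,e^{i\vartheta\Delta_{\mathbf j}}}{\tau_1\cdots\tau_n}\,
e^{\sigma_nu+\tau_n(v-\vartheta k)},\qquad
\Delta_{\mathbf j}=\sum_{l=1}^n(\sigma_{l-1}b_{j_l}-\tau_{l-1}a_{j_l}).
\label{jost}
\end{equation}
By (\ref{nc}) its terms again satisfy (\ref{rec}). Since $|s_l|\ge|k|$ and
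$|\tau_l|\ge lb_*$, the sum of their moduli is at most
\begin{equation}
|e^{iku}|\exp\big[G({\rm Re}\,u,{\rm Re}\,v-\vartheta k)/(|k|b_*)\big].
\end{equation}
The double series for $U\star F_k^\theta$ obeys the same bound multiplied by
$G({\rm Re}\,u,{\rm Re}\,v-\vartheta k)$. Hence $F_k^\theta$ is an entire
solution, also for infinite sums.

The parameter $\theta$ enters (\ref{jost}) in two ways. One is the displacement
$v\to v-\vartheta k$. The other is a phase, in which $\Delta_{\mathbf j}$ is twice
the signed area of the polygon with vertices $(\sigma_l,\tau_l)$. For parallel
exponents all these areas vanish. For instance, if $V=V_0e^{m\bar\phi}$,
$\alpha=m-2\neq0$ and $k=2\nu$, then
$\prod_l s_l\tau_l=\alpha^{2n}n!\,(1+2i\nu/\alpha)_n$ and
\begin{equation}
F_{2\nu}^\theta\propto e^{i\nu\beta}J_{2i\nu/\alpha}
\Big(\frac{2\lambda_s\sqrt{V_0}}{|\alpha|}\,
e^{\alpha(\bar\phi-\nu\theta/2)/2}\Big).
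\end{equation}
The exchanged family supplies the opposite order, and so the functions $Y$ and
$K$. The values $m=4$ and $m=0$ are the models of \cite{pm}. For real $\nu$ the
displacement is real, as in \cite{mos,kan}, and not imaginary as printed in
\cite{pm}.

Suppose now that the exponents are finite in number and not all parallel. Let
$\xi_1$ be the shortest exponent on a boundary ray of the cone they generate.
Let $\ell$ be a linear form that vanishes on this ray and is positive on the
remaining exponents. Among the latter take those with least $\ell$, and let
$\xi_2$ be the one of them with least $|b|$.

Then $\xi_1$ and $\xi_2$ arise only from words of one letter. A word with sum
$\xi_1+\xi_2$ has exactly one letter off the ray, equal to $\xi_2+t\xi_1$ with
$t\ge0$. Its other letters add up to $(1-t)\xi_1$, which forces $t=0$ or $t=1$.
So the word is $(1,2)$, $(2,1)$, or a single letter, which carries no phase.

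Write $F_k^\theta=e^{iku}\sum_\xi c_\xi e^{\xi\cdot(u,v)}$. The $c_\xi$ are
determined by $F_k^\theta$, as mean values over imaginary $u$ and $v$. The ratio
$\mathcal R(\theta)=c_0c_{\xi_1+\xi_2}/(c_{\xi_1}c_{\xi_2})$ is unchanged by
normalization and by any real or complex translation. From (\ref{jost}),
\begin{equation}
\mathcal R(\theta)-\mathcal R(0)=(e^{i\omega}-1)\,
\frac{(ik+a_2)b_2-e^{-i\omega}(ik+a_1)b_1}{(ik+a_1+a_2)(b_1+b_2)},
\qquad \omega=\frac\theta4(a_1b_2-a_2b_1).
\end{equation}
If $e^{i\omega}\ne1$, the numerator has nonzero slope in $k$, because
$b_1b_2>0$. This gives the comparison with the commutative theory.

\medskip\noindent
{\it For parallel exponents, $F_k^\theta(u,v)=F_k^0(u,v-\vartheta k)$. For a
finite set of exponents that are not all parallel, and
$\omega\notin2\pi\mathbb Z$, the mode $F_k^\theta$ is not a multiple of any
translate of $F_k^0$, except possibly for one value of $k$.}
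\medskip

For the constant potential of \cite{pm} with spatial curvature added,
$|\omega|=2|\theta|/\sqrt3$. The displacement rule then fails for every
$\theta\notin\sqrt3\pi\mathbb Z$.

\medskip\noindent
3) $U=f(u)e^{bv}$.
\medskip

Although the exponents are not parallel, the equation still separates. Let
$P=-i\partial_u$ and $P_v=-i\partial_v$. The operator $e^{au+bv}\star$ equals
$\exp[a(u+\vartheta P_v)+b(v-\vartheta P)]$. Conjugation by the unitary
$\mathcal T=e^{i\vartheta PP_v}$ turns $u+\vartheta P_v$ into $u$, and
$v-\vartheta P$ into $v-2\vartheta P$. Therefore
\begin{equation}
\mathcal T^{-1}\mathcal H\mathcal T
=-PP_v+e^{bv}\,e^{-\kappa P/2}f(u)\,e^{-\kappa P/2},\qquad \kappa=\theta b/2 .
\label{conj}
\end{equation}
These identities hold on the space $\mathcal G$ spanned by polynomials times
decaying complex Gaussians. All the operators involved preserve $\mathcal G$,
and $\mathcal H$ is symmetric on it. Since
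$P_vh_\lambda=\lambda e^{bv}h_\lambda$, the ansatz
\begin{equation}
\psi=\mathcal T\big[h_\lambda(v)\,(e^{\kappa P/2}w)(u)\big]
\label{ansatz}
\end{equation}
reduces (\ref{nc}) to
\begin{equation}
\big[f(u)-\lambda Pe^{\kappa P}\big]w=0,\qquad\mbox{that is,}\qquad
f(u)w(u)=-i\lambda\frac{d}{du}w(u-i\kappa).
\label{red}
\end{equation}
At $\kappa=0$ we recover (\ref{comm3}). Complex conjugation reverses the signs
of $\kappa$ and $\lambda$, so for $\theta\neq0$ we may take $\kappa>0$. We study
the branch $\lambda=-\mu<0$.

Assume from now on that $f>0$ and that $f\to\infty$ at both ends of the $u$ axis.
Put $a_+=\max_j a_j>0$ and $a_-=-\min_j a_j>0$. Then $f$ lies between two
positive multiples of $f_0=e^{a_+u}+e^{-a_-u}$. Let $W(p)=pe^{\kappa p}$, so that
$W\ge-1/(e\kappa)$, and let $\hat w$ be the unitary Fourier transform. The form
\begin{equation}
q_\mu(w)=\int f|w|^2du+\mu\int W|\hat w|^2dp
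\end{equation}
is closed and bounded below on the space $\mathcal Q$ of $w\in L^2(\mathbb R)$
for which both integrals are finite. It defines the reduced constraint
$H_\mu=f+\mu W(P)$ as a self-adjoint operator.

Every nonzero $w\in\ker H_\mu$ gives a wave function. Indeed
$e^{\kappa P/2}w\in L^2$, so (\ref{ansatz}) is a nonzero tempered distribution.
For $\eta\in\mathcal G$, (\ref{conj}) and an integration by parts in $v$ give
\begin{equation}
\langle\mathcal H\mathcal T\eta,\psi\rangle
=\int e^{bv}h_{-\mu}(v)\,q_\mu\big(e^{-\kappa P/2}\eta(\cdot,v),w\big)\,dv=0 .
\end{equation}
Thus $\psi$ solves (\ref{nc}) weakly. The allowed values of $\mu$ are as follows.

\medskip\noindent
{\it There is a sequence $e\kappa\min f\le\mu_1\le\mu_2\le\dots\to\infty$ with
these properties.

(a) The dimension of $\ker H_\mu$ is the number of $n$ with $\mu_n=\mu$. For all
other $\mu>0$, $H_\mu$ has a bounded inverse.

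(b) Let $w$ be continuous and polynomially bounded on the strip
$-\kappa\le{\rm Im}\,u\le0$, and holomorphic inside it. If $w$ solves (\ref{red})
on the real axis with $\lambda=-\mu$, then $w\in\ker H_\mu$.

(c) The number $N(\mu)$ of levels $\mu_n<\mu$ satisfies}
\begin{equation}
\boxed{\;\lim_{\mu\to\infty}\frac{N(\mu)}{\ln^2\mu}
=\frac{1}{2\pi|\theta b|}\Big(\frac1{a_+}+\frac1{a_-}\Big).\;}
\label{weyl}
\end{equation}

In contrast, at $\theta=0$ the reduced constraint $f+\mu P$ is unitarily
equivalent to $\mu P$. Zero is then in its spectrum for every $\mu$, with the
bounded solution (\ref{comm3}). Statement (b) shows that the discreteness is not
caused by demanding square integrability. In the proofs, $c$ and $C$ denote
positive constants that may change from line to line.

\medskip
{\it Proof of (a).} Put $t=1/\mu$, so that $tH_\mu=W(P)+tf$. Split
$W=W_+-W_-$ into its positive and negative parts, and let $A_t=W_+(P)+tf$. The
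operator $W_-(P)f^{-1/2}$ is Hilbert-Schmidt, since both functions are in $L^2$,
and $f^{1/2}A_t^{-1}$ is bounded. So $W_-(P)$ is compact relative to $A_t$. By
Weyl's theorem \cite{rs} the essential spectrum of $W(P)+tf$ lies in
$[t\min f,\infty)$. Its spectrum in $(-\infty,0]$ therefore consists of finitely
many eigenvalues, given by the min-max values $E_n(t)$. For $t'>t$, comparison of
the forms gives
\begin{equation}
E_n(t)+(t'-t)\min f\le E_n(t')
\le\frac{t'}{t}\Big(E_n(t)+\frac1{e\kappa}\Big)-\frac1{e\kappa}.
\end{equation}
Thus $E_n$ is continuous and strictly increasing. It is positive for
$t>1/(e\kappa\min f)$.

Let $n_-(\mu)$ be the largest dimension of a subspace on which $q_\mu$ is
negative definite. It is finite, and we show directly in the proof of (c) that it
tends to infinity. So each $E_n$ is negative for small $t$ and has exactly one
zero, which we call $1/\mu_n$. This proves (a), and also $N(\mu)=n_-(\mu)$.

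\medskip
{\it Proof of (b).} The function $\Phi(u)=i\mu w(u-i\kappa)$ is polynomially
bounded for $0\le{\rm Im}\,u\le\kappa$, and $\Phi'=fw$ on the real axis. By
Morera's theorem a primitive of $fw$ continues $\Phi$ holomorphically to
$|{\rm Im}\,u|<\kappa$, with at most exponential growth. Since
$|f'(x+iy)|\le Cf(x)$, there is $\delta\in(0,\kappa)$ such that
$|f(x+iy)|\ge f(x)/2$ for $|y|\le\delta$. Hence $w=\Phi'/f$ continues up to
${\rm Im}\,u=\delta$, with at most exponential growth. Cauchy's estimate gives
$|w(x+i\delta)|\le C(1+|x|)^C/f(x)$.

Apply the three lines theorem to $w(u)e^{-(u-x)^2}$ on
$-\kappa\le{\rm Im}\,u\le\delta$, using $f(x)\le Ce^{C|x-x'|}f(x')$. The result is
\begin{equation}
|w(x-iy)|\le C(1+|x|)^C f(x)^{-(\kappa-y)/(\kappa+\delta)},\qquad 0\le y\le\kappa .
\end{equation}
At $y=0$ this gives $\int f|w|^2<\infty$, because $\delta<\kappa$. For
$y\le3\kappa/4$ it gives $e^{3\kappa p/4}\hat w\in L^2$, by the Paley-Wiener
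theorem. So $w\in\mathcal Q$.

Both weights $\rho=f$ and $\rho=1+|W|$ satisfy $\rho(x+y)\le Ce^{C|y|}\rho(x)$.
Hence $e^{-\epsilon u^2}$ and $e^{-\epsilon P^2}$ tend strongly to the identity on
$\mathcal Q$ as $\epsilon\to0$. The entire functions with Gaussian decay in
horizontal strips are therefore dense in $\mathcal Q$. For such a function
$\eta$, a shift of contour gives
\begin{equation}
\mu\int W\,\overline{\hat\eta}\,\hat w\,dp
=i\mu\int\overline{\eta'(u-i\kappa)}\,w(u)\,du
=\int\overline{\eta'}\,\Phi\,du=-\int\bar\eta\,fw\,du .
\end{equation}
Thus $q_\mu(\eta,w)=0$ for all $\eta\in\mathcal Q$, which proves (b).

\medskip
{\it Proof of (c).} We use coherent states, as Laptev, Schimmer and Takhtajan
\cite{lst} did to obtain $\ln^2$ laws for the difference operators of mirror
curves. Their theorems do not apply here, because $W$ changes sign, is not
confining, and is multiplied by the spectral parameter. We count instead with the
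disc localization operators of Daubechies \cite{daub}.

For $z=(y,p)$ let
$\tilde w(z)=\pi^{-1/4}\int e^{-ipu-(u-y)^2/2}w(u)\,du$ and $dm=dy\,dp/2\pi$. The
two marginals of $|\tilde w|^2dm$ are $|w|^2$ and $|\hat w|^2$ convolved with
$\pi^{-1/2}e^{-x^2}$. This convolution multiplies each exponential by a constant,
and it maps $W_1(p)=(p-\kappa/2)e^{\kappa p-\kappa^2/4}$ to $W$. Hence, with
constants independent of $\mu$,
\begin{equation}
c\|w\|^2+\int\Sigma_-|\tilde w|^2dm\le q_\mu(w)\le\int\Sigma_+|\tilde w|^2dm,
\label{symb}
\end{equation}
where $\Sigma_-=cf_0(y)+\mu W_1(p)$ and $\Sigma_+=Cf_0(y)+\mu W_1(p)$. Put
$L=\ln\mu$ and introduce the triangle
\begin{equation}
\Omega=\{p<0,\ \max(a_+y,-a_-y)<1+\kappa p\},\qquad
|\Omega|=\frac1{2\kappa}\Big(\frac1{a_+}+\frac1{a_-}\Big).
\end{equation}
We must show that $n_-(\mu)\sim L^2|\Omega|/2\pi$.

Let $D$ be a disc with centre $z_0$. Put $r=|z-Lz_0|^2/2$ and $T=L^2|D|/2\pi$, so
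that the dilated disc $LD$ is $\{r<T\}$. Let $\varphi_n$, $n\ge0$, be the Hermite
basis displaced in phase space to $Lz_0$. The $\tilde\varphi_n$ are orthogonal on
each circle $r={\rm const}$, and $|\tilde\varphi_n|^2=e^{-r}r^n/n!$ \cite{daub}.
For fixed $0<\epsilon<1$ it follows that
$\int e^{\pm\epsilon r}|\tilde\varphi_n|^2dm=(1\mp\epsilon)^{-n-1}$. If $w$ is
orthogonal to the $\varphi_n$ with $n<(1+\epsilon)T$, then
\begin{equation}
\int_{LD}|\tilde w|^2dm
\le e^{\epsilon T}(1+\epsilon)^{-(1+\epsilon)T}\|w\|^2\le e^{-cL^2}\|w\|^2 .
\label{in}
\end{equation}
If $w$ is in the span of the $\varphi_n$ with $n+1\le(1-\epsilon)T$, then
\begin{equation}
\int e^{\epsilon(r-T)}|\tilde w|^2dm
\le e^{-\epsilon T}(1-\epsilon)^{-(1-\epsilon)T}\|w\|^2\le e^{-cL^2}\|w\|^2 .
\label{out}
\end{equation}

For the upper bound, cover $\overline\Omega$ by finitely many open discs $D_i$ of
total area at most $|\Omega|+\epsilon$. The inequality $\Sigma_-<0$ requires
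$p<\kappa/2$ and
\[
\max(a_+y,-a_-y)\le L+\kappa p+\ln(1+|p|)+C .
\]
For large $L$ it can therefore hold only in $\bigcup_i LD_i$. Moreover
$\Sigma_-\ge-Ce^L$ everywhere. Impose on $w$ the orthogonality conditions of
(\ref{in}) for every disc. Then (\ref{symb}) gives
$q_\mu(w)\ge(c-Ce^{L-cL^2})\|w\|^2\ge0$ for large $L$. Counting the conditions,
\begin{equation}
n_-(\mu)\le(1+\epsilon)(|\Omega|+\epsilon)L^2/2\pi+O(1).
\end{equation}

For the lower bound, choose finitely many disjoint closed discs
$D_i\subset\Omega$ of total area at least $|\Omega|-\epsilon$. The inequalities
defining $\Omega$ hold on them with a uniform margin, so $\Sigma_+\le-1$ on each
$LD_i$ for large $L$. Outside $LD_i$ we have
$\sqrt{2r}\le\sqrt{2T}+(r-T)/\sqrt{2T}$, with the $r$ and $T$ of that disc. Hence,
for large $L$,
\[
1+|\Sigma_+|\le Ce^{L+C|z|}\le e^{CL}e^{\epsilon(r-T)}
\qquad\mbox{outside } LD_i .
\]
Take $w_i$ in the span used in (\ref{out}) for $D_i$. The integral of
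$(1+|\Sigma_+|)|\tilde w_i|^2$ outside $LD_i$ is then at most
$e^{CL-cL^2}\|w_i\|^2$. For $w=\sum_iw_i$ the triangle inequality now gives two
estimates, uniformly in the $w_i$. The integral of $|\tilde w|^2$ over
$\bigcup_i LD_i$ is $(1+o(1))\sum_i\|w_i\|^2$. The integral of
$|\Sigma_+||\tilde w|^2$ over the complement is $o(1)\sum_i\|w_i\|^2$. By
(\ref{symb}), $q_\mu(w)\le-\frac12\sum_i\|w_i\|^2$ for large $L$. So the sum of
the spans is direct, $q_\mu$ is negative definite on it, and
\begin{equation}
n_-(\mu)\ge(1-\epsilon)(|\Omega|-\epsilon)L^2/2\pi-O(1).
\end{equation}
Letting $\epsilon\to0$ proves (\ref{weyl}) and completes the proof of (a).

\medskip
A string model of this type is an axion flux together with a potential of the
family of \cite{pm,mos},
\begin{equation}
V=V_0e^{2\sqrt3\bar\phi}+V_He^{-2\sqrt3\beta},\qquad V_0,V_H>0 .
\end{equation}
Here $b=a_+=2\sqrt3-2$ and $a_-=2\sqrt3+2$, so that
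$N(\mu)\sim(3+\sqrt3)\ln^2\mu/(16\pi|\theta|)$.

The exponent of that potential was chosen to make the equation separable. No such
choice is needed in the model of \cite{gor} with a cosmological constant
$\Lambda>0$ and a magnetic charge $Q\neq0$. Take the spatial metric
$e^{v-u}dx^2+e^{2u}d\Omega_{\mathcal K}^2$, where $d\Omega_{\mathcal K}^2$ has
curvature $\mathcal K$. In the harmonic time gauge the constraint is
\begin{equation}
-p_up_v+e^v\big(\Lambda e^{3u}-\mathcal Ke^{u}+Q^2e^{-u}\big)=0 .
\end{equation}
With the deformation (\ref{nc}), statements (a)--(c) apply whenever
$\mathcal K<2|Q|\sqrt\Lambda$, and they give
$N(\mu)\sim2\ln^2\mu/(3\pi|\theta|)$.

In these models an arbitrarily small $\theta$ leaves only a discrete set of
separated states for one direction of motion, and the sign of $\theta$ selects
that direction. We have not determined the spectrum of the opposite branch. Nor
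have we chosen a physical inner product, or boundary conditions for the general
solutions (\ref{main}) in the region of large potential. These would be needed to
turn the wave functions into transition probabilities.

\end{document}
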